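\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Limiting absorption principle on $L^p$-spaces]{A short proof of the limiting absorption principle on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taira's uniform $L^p$--$L^q$ resolvent estimates, H\"older estimates and weighted estimates for Fourier multipliers. The first two follow from a single sup-norm bound for the kernels of powers of the resolvent. The weighted estimates are obtained on $\Z^d$ as well as on $\R^d$. Their mixed Lebesgue--Besov cases require a restriction on the exponents which is missing from the original statement, and we show that this restriction is necessary.
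\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of the $L^p$-type limiting absorption principle for Fourier multipliers due to Taira \cite[Theorem 1.2]{Ta}.

The model for such results is the estimate of Kenig, Ruiz and Sogge \cite{KRS} and of Kato and Yajima \cite{KY},
\[
\sup_{0<\e\le1}\|(-\Delta-1\mp i\e)^{-1}\|_{L^p(\R^d)\to L^{p^*}(\R^d)}<\infty,\qquad
\frac2{d+1}\le\frac1p-\frac1{p^*}\le\frac2d,
\]
where $d\ge3$ and $p^*=p/(p-1)$. It leads to a scattering theory for potentials in Lebesgue spaces. Guti\'errez \cite{Gu} obtained the full range of exponents away from the duality line. Ionescu and Schlag \cite{IS} combined the Lebesgue spaces with the Besov spaces of Agmon and H\"ormander \cite{AH} and with polynomial weights, in order to control eigenfunctions.

For a general symbol, Fourier decay of the level sets takes the place of the curvature of the sphere. Cuenin \cite{C1} treated the duality line by analytic interpolation. Taira \cite{Ta} treated exponents off that line and included the lattice, by means of $T^*T$ estimates on hyperplanes and a dyadic decomposition of the kernel. Results of this kind underlie the work \cite{Ta2,Ch} on discrete Schr\"odinger operators. Later arguments start from a Fourier restriction theorem. They add either a dyadic decomposition of the multiplier \cite{MS,CS} or, on the duality line, the Christ--Kiselev lemma \cite{C2}.

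Let $d\ge2$ and let $X=\R$ or $\Z$. The dual group $\widehat{X^d}$ is $\R^d$ or $(\R/\Z)^d$, and integrals over $\Z^d$ are sums. Let $T\in C^\infty(\widehat{X^d},\R)$, put $R(z)=(T(D)-z)^{-1}$, and let $\sigma_\lambda$ be the surface measure on the regular part of $M_\lambda=\{T=\lambda\}$. We write $\jap x=(1+|x|^2)^{1/2}$.

\begin{ass}\label{assA}
The number $k$ is positive, $I$ is a compact interval, and $U\subset\widehat{X^d}$ is a relatively compact open set with $\nabla T\ne0$ on $\overline U$. For every $\chi\in C_c^\infty(U)$,
\begin{equation}\label{decay}
\Big|\int_{M_\lambda}e^{2\pi ix\cdot\xi}\chi(\xi)\,d\sigma_\lambda(\xi)\Big|\le C_\chi\jap x^{-k},\qquad x\in X^d,\ \lambda\in I.
\end{equation}
\end{ass}

Put $I_\pm=\{z\mid \Re z\in I,\ \pm\Im z\ge0\}$. For $z\in I_\pm$ and $\chi\in C_c^\infty(U)$, let $\chi(D)R^\pm(z)$ be the multiplier whose symbol is the distribution $\lim_{\e\downarrow0}\chi/(T-z\mp i\e)$. Let
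\[
S_k=\Big\{\Big(\frac1p,\frac1q\Big)\in[0,1]^2\ \Big|\ \frac1p-\frac1q\ge\frac1{k+1},\ \ \frac1p>\frac{k+1}{2k+1},\ \ \frac1q<\frac k{2k+1}\Big\},
\]
with $S_k=\emptyset$ for $k\le0$, and let
\[
p_k=\frac{2(k+1)}{k+2},\qquad \mu_{N,\gamma}(x)=\Big(\frac{1+|x|^2}{1+\gamma|x|^2}\Big)^N.
\]
If $p\le p_k$ and $q\ge p_k^*$, then $(1/p,1/q)\in S_k$. The Besov spaces $\B,\B^*$ are recalled at the end of this section. We call the following pairs $(Y_1,Y_2)$ \emph{admissible}:
\[
\begin{aligned}
&(L^p,L^q)\ \text{ with }(1/p,1/q)\in S_k, &\qquad&(\B,\B^*),\\
&(L^p,\B^*)\ \text{ with }1\le p\le p_k, &&(\B,L^q)\ \text{ with }p_k^*\le q\le\infty.
\end{aligned}
\]

\begin{thm}\label{main}
Suppose Assumption \ref{assA}, and let $\chi\in C_c^\infty(U)$.
\begin{itemize}
\item[$(i)$] If $(1/p,1/q)\in S_k$, then $\sup_{z\in I_\pm}\|\chi(D)R^\pm(z)\|_{p\to q}<\infty$.
\item[$(ii)$] If $0<\delta\le1$, $(1/p,1/p^*)\in S_{k-\delta}$ and $\beta_\delta=(2/p-1)\delta$, then
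\[
\|\chi(D)(R^\pm(z)-R^\pm(w))\|_{p\to p^*}\le C|z-w|^{\beta_\delta},\qquad z,w\in I_\pm,\ |z-w|\le1.
\]
\item[$(iii)$] Let $N\ge0$. Suppose that $(Y_1,Y_2)$ is admissible, or that $(Y_1,Y_2)=(L^p+\B,\,L^q\cap\B^*)$ with $1\le p\le p_k$ and $p_k^*\le q\le\infty$. Then
\[
\|\mu_{N,\gamma}\,\chi(D)u\|_{Y_2}\le C\|\mu_{N,\gamma}\,(T(D)-\lambda)\chi(D)u\|_{Y_1},\qquad u\in\mathcal S(X^d),
\]
with $C$ independent of $\lambda\in I$ and $0<\gamma\le1$.
\end{itemize}
\end{thm}

\begin{rem}
Parts $(i)$ and $(ii)$ are those of \cite{Ta}, where $T^{-1}(I)$ is also assumed compact. Part $(iii)$ is stated there for $X=\R$, and the case $X=\Z$ is left as an expectation.
\end{rem}

\begin{rem}
In \cite{Ta}, part $(iii)$ is asserted for $(L^p+\B,L^q\cap\B^*)$ with every $(1/p,1/q)\in S_k$. That assertion is false, already for the Laplacian. It amounts to four estimates. We prove $L^p\to L^q$ on all of $S_k$, and we prove $\B\to\B^*$. We prove the two mixed estimates for $p\le p_k$ and $q\ge p_k^*$ respectively, and Appendix \ref{app} shows that they fail otherwise. Thus Theorem \ref{main} contains all of the original statement that holds in general. The same restrictions occur in \cite[Proposition 2.7]{Ta}, on which the original proof relies, and the application in \cite[Section 4.2]{Ta} respects them.
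\end{rem}

The proof of $(i)$ and $(ii)$ rests on the formula
\[
R(z)=n(-i)^n\int_0^\infty s^nR(z+is)^{n+1}\,\frac{ds}s.
\]
After a frequency cutoff, and for $n\ge k$, the integrand has norm $O(s^k)$ from $L^1$ to $L^\infty$. The spectral theorem supplies all the remaining bounds. No restriction theorem, analytic family, fractional integration, spatial decomposition or principal value integral is needed. For $(iii)$ we add a flux identity, and we write the weight as a superposition of sharp cutoffs, so that it never has to be commuted with a multiplier. The only substantial results that we quote are the interpolation theorems of Riesz--Thorin and Marcinkiewicz.

Several ideas are borrowed. The optimization in Proposition \ref{off} is a continuous form of the arguments of Tomas \cite{To} and Bourgain \cite{Bo}, and its two-step use follows Guti\'errez \cite{Gu} and Bak and Seeger \cite{BS}. The formula above plays the role of the semigroup formula in Varopoulos' proof of Sobolev inequalities \cite{V}. High derivatives of the heat semigroup were used for restriction estimates in \cite{BO}, and derivatives of the spectral measure were used for resolvent estimates in \cite{GH}. Proposition \ref{holder} is a version of the Hardy--Littlewood criterion for H\"older continuity of holomorphic functions. The factorization \eqref{factor} is used in \cite{C1,Ta}, and the flux identity is a variant of the energy estimate behind \cite{AH}. The use of the two resolvents on opposite half-spaces comes from \cite{IS,Ta}.

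We end with some notation. The norm from $L^p$ to $L^q$ is $\|\cdot\|_{p\to q}$, and $x=(x',x_d)$. Constants, including those implicit in $\lesssim$, do not depend on the spectral parameters, on $\gamma$, or on the functions and sets being estimated. With $\Omega_0=\{|x|<1\}$ and $\Omega_j=\{2^{j-1}\le|x|<2^j\}$ for $j\ge1$, put
\[
\|u\|_\B=\sum_{j\ge0}2^{j/2}\|u\|_{L^2(\Omega_j)},\qquad \|u\|_{\B^*}=\sup_{j\ge0}2^{-j/2}\|u\|_{L^2(\Omega_j)}.
\]
Then $\B\subset L^2\subset\B^*$, the space $\B^*$ is the dual of $\B$, and $\|u\|_{\B^*}$ is comparable to $\sup_{r\ge1}r^{-1/2}\|u\|_{L^2(|x|<r)}$. Hence translation by $y$ has norm $O(\jap y^{1/2})$ on $\B^*$, and by duality on $\B$. In particular, convolution with a rapidly decreasing function is bounded on $\B$.

\section{Abstract theorem}

In this section $H$ is any self-adjoint operator on $L^2$ of a $\sigma$-finite measure space, $R(z)=(H-z)^{-1}$, and $A$ is a bounded operator on $L^2$. The points $z,w$ range over the convex set $I_+\setminus\R$. Put
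\[
K_n(z)=A^*R(z)^{n+1}A.
\]

\begin{ass}\label{assB}
For every integer $n\ge k$,
\[
\|K_n(z)\|_{1\to\infty}\le C_n(\Im z)^{-n}\min(\Im z,1)^k.
\]
\end{ass}

Fix an integer $n\ge k$ and set $F_s(z)=s^nK_n(z+is)$ for $s>0$. For $\Im\zeta<0$, the function $s^n(\zeta-is)^{-n}$ has $s$-derivative $n\zeta s^{n-1}(\zeta-is)^{-n-1}$ and tends to $i^n$ as $s\to\infty$. Integrating and applying the spectral theorem with $\zeta=H-z$, we get
\begin{equation}\label{rep}
K_0(z)=n(-i)^n\int_0^\infty F_s(z)\,\frac{ds}s.
\end{equation}
The integral converges in the operator norm of $L^2$. Since $t^{-n}\min(t,1)^k$ is nonincreasing and $\|R(z+is)\|_{2\to2}\le1/s$, Assumption \ref{assB} gives
\begin{equation}\label{two}
\|F_s(z)\|_{1\to\infty}\lesssim\min(s,1)^k,\qquad\|F_s(z)\|_{2\to2}\lesssim s^{-1}.
\end{equation}

\subsection{H\"older estimates on the duality line}

\begin{prop}\label{holder}
Suppose Assumption \ref{assB}. Let $1\le p\le2$, $\theta=2/p-1$ and $\tau=(k+1)\theta-1$. Let $0<\beta\le\min(\tau,1)$, and suppose $\tau>1$ if $\beta=1$. Then
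\[
\|K_0(z)-K_0(w)\|_{p\to p^*}\lesssim|z-w|^\beta\qquad\text{for }|z-w|\le1.
\]
\end{prop}

\begin{proof}
Let $\rho=|z-w|$. The derivative $\partial_zF_s(z)=(n+1)s^nK_{n+1}(z+is)$ obeys \eqref{two} with an extra factor $1/s$. So $F_s(z)-F_s(w)$ obeys \eqref{two} with an extra factor $\min(1,\rho/s)$. The Riesz--Thorin theorem gives
\[
\|F_s(z)-F_s(w)\|_{p\to p^*}\lesssim\min(1,\rho/s)\min(s,1)^{k\theta}s^{\theta-1}\le\min(1,\rho/s)\min(s,1)^\tau.
\]
By \eqref{rep}, the norm in question is $\lesssim\rho^\tau+\rho\int_\rho^1s^{\tau-2}\,ds+\rho\lesssim\rho^\beta$.
\end{proof}

\subsection{Uniform estimates away from the duality line}

We use the Marcinkiewicz theorem in its restricted weak type form \cite[Chapter V, \S3]{SW}. Let $1<r_j,t_j<\infty$ for $j=0,1$, with $r_0\ne r_1$ and $t_0\ne t_1$. Suppose that a linear operator $K$ satisfies
\[
|\jap{K\one_E,\one_{E'}}|\le M|E|^{1/r_j}|E'|^{1-1/t_j},\qquad j=0,1,
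\]
for all sets $E,E'$ of finite measure. If $p\le q$ and $(1/p,1/q)$ lies on the open segment joining the points $(1/r_j,1/t_j)$, then $\|K\|_{p\to q}\le CM$, where $C$ depends only on the exponents.

\begin{prop}\label{off}
Suppose Assumption \ref{assB}. If $(1/p,1/q)\in S_k$ and $1/p-1/q=1/(k+1)$, then $\|K_0(z)\|_{p\to q}\lesssim1$.
\end{prop}

\begin{proof}
We apply twice, with $l=1$ and $l=1/2$, the identity
\[
\int_0^\infty\min(Ps^k,P's^{-l})\,\frac{ds}s=\Big(\frac1k+\frac1l\Big)P^{\frac l{k+l}}(P')^{\frac k{k+l}}.
\]
First, \eqref{rep} and \eqref{two} give
\[
|\jap{K_0(z)\one_E,\one_E}|\lesssim\int_0^\infty\min\big(s^k|E|^2,\ s^{-1}|E|\big)\frac{ds}s\lesssim|E|^{2/p_k}.
\]
We use this at the point $z+is$, where it yields
\[
s\|R(z+is)A\one_E\|_2^2\le\Im\jap{K_0(z+is)\one_E,\one_E}\lesssim|E|^{2/p_k}.
\]
Since $R(z+is)$ is normal and has norm at most $1/s$, it follows that
\[
\|F_s(z)\one_E\|_2+\|F_s(z)^*\one_E\|_2\lesssim s^{-1/2}|E|^{1/p_k}.
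\]
A second use of \eqref{rep} now gives
\[
|\jap{K_0(z)\one_E,\one_{E'}}|\lesssim\int_0^\infty\min\big(s^k|E||E'|,\ s^{-1/2}|E|^{1/p_k}|E'|^{1/2}\big)\frac{ds}s\lesssim|E|^a|E'|^b,
\]
where
\[
a=\frac k{2k+1}+\frac1{k+1},\qquad b=\frac{k+1}{2k+1},\qquad 0<b<a<1.
\]
The bound for $F_s(z)^*$ gives the same estimate with $a$ and $b$ exchanged. The open segment from $(a,1-b)$ to $(b,1-a)$ is exactly the set of exponents in the proposition, so the Marcinkiewicz theorem applies.
\end{proof}

\section{Uniform resolvent estimates}

We return to $T(D)$ and suppose Assumption \ref{assA}.

\subsection{Estimates for the kernel}

Let $\xi^0\in U$. After permuting the coordinates and changing their signs, we have $\partial_{\xi_d}T(\xi^0)>0$. The implicit function theorem provides a small open box $Q=Q'\times Q_d\subset U$ around $\xi^0$ and an open interval $\Lambda\ni T(\xi^0)$ such that
\begin{equation}\label{factor}
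T(\xi)-\lambda=m(\xi)\,(\xi_d-h(\xi')),\qquad\xi\in Q,\ \lambda\in\Lambda.
\end{equation}
The functions $m$ and $h$ depend on $\lambda$. Uniformly in $\lambda$, they are bounded together with all their derivatives, $m\ge c>0$, and $h$ takes values in a compact subset of $Q_d$. We regard $Q$ as a subset of $\R^d$ also when $X=\Z$.

We say that $\chi$ is \emph{local} if it belongs to $C_c^\infty(Q\cap T^{-1}(\Lambda))$ for some such $Q$ and $\Lambda$, and we then use the corresponding coordinates. Every function in $C_c^\infty(U)$ is a finite sum of local ones. For local $\chi$, $\lambda\in I$ and $0<\e\le1$, let
\[
G_n^\pm(x)=\int\frac{e^{2\pi ix\cdot\xi}\chi(\xi)}{(T(\xi)-\lambda\mp i\e)^{n+1}}\,d\xi
\]
be the convolution kernel of $\chi(D)R(\lambda\pm i\e)^{n+1}$.

If $\lambda\notin\Lambda$, then $|T-\lambda|\ge c$ on $\supp\chi$, so $G_n^\pm$ is rapidly decreasing, uniformly in $\lambda$ and $\e$. Lemma \ref{kernel} is then clear, and Lemma \ref{besov} follows from Young's inequality and $\B\subset L^2\subset\B^*$. In the proofs of these two lemmas we therefore assume $\lambda\in I\cap\Lambda$.

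\begin{lem}\label{kernel}
Let $\chi$ be local, $\lambda\in I$ and $0<\e\le1$.
\begin{itemize}
\item[$(i)$] If $n\ge k$, then $|G_n^+(x)|\le C_n\e^{k-n}$ for all $x\in X^d$.
\item[$(ii)$] There is $L\ge1$ such that $|G_0^\pm(x)|\le C_M\jap x^{-M}$ for every $M$ whenever $|x|\ge\pm Lx_d$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{factor}, $T-\lambda-i\e=m\cdot(\xi_d-h-i\e/m)$. The formula $\int_0^\infty t^ne^{-\zeta t}dt=n!\,\zeta^{-n-1}$ for $\Re\zeta>0$ therefore gives
\begin{equation}\label{laplace}
G_n^+(x)=\frac{(2\pi i)^{n+1}}{n!}\int_0^\infty t^nJ(x,t)\,dt,
\end{equation}
where
\[
J(x,t)=\int_Qe^{2\pi i(x\cdot\xi-t(\xi_d-h(\xi')))}a_t(\xi)\,d\xi,\qquad a_t=\chi\,m^{-n-1}e^{-2\pi\e t/m}.
\]
Since $m$ is bounded above and below, every $\xi$-derivative of $a_t$ is $O(e^{-c\e t})$ for some $c>0$.

$(i)$ Fix an integer $l>d+k$. For smooth $b$ supported in a fixed compact subset of $Q'$, we claim that
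\begin{equation}\label{amp}
\Big|\int e^{2\pi i(x'\cdot\xi'+x_dh(\xi'))}b(\xi')\,d\xi'\Big|\lesssim\|b\|_{C^l}\jap x^{-k}.
\end{equation}
Indeed, the integral equals $\int_{M_\lambda}e^{2\pi ix\cdot\xi}b_1(\xi')\psi(\xi)\,d\sigma_\lambda$, with $b_1=b/\jap{\nabla h}$ and a fixed cutoff $\psi\in C_c^\infty(Q)$. Insert $b_1(\xi')=\int_{X^{d-1}}\check b_1(y')e^{-2\pi iy'\cdot\xi'}dy'$ and use \eqref{decay} at $x-(y',0)$. This gives the bound $C\jap x^{-k}\int\jap{y'}^k|\check b_1(y')|\,dy'$, which proves \eqref{amp}.

The substitution $\xi_d=h(\xi')+\eta$ gives
\[
J(x,t)=\int e^{2\pi i(x_d-t)\eta}\Big(\int e^{2\pi i(x'\cdot\xi'+x_dh(\xi'))}a_t(\xi',h(\xi')+\eta)\,d\xi'\Big)d\eta.
\]
The inner integral vanishes for $\eta$ outside a fixed bounded interval. By \eqref{amp}, it is $O(e^{-c\e t}\jap x^{-k})$, and so is each of its $\eta$-derivatives. We integrate by parts in $\eta$ and use $t\lesssim\jap x\jap{x_d-t}$ to get
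\[
|J(x,t)|\lesssim e^{-c\e t}\jap x^{-k}\jap{x_d-t}^{-k-2}\lesssim e^{-c\e t}\,t^{-k}\jap{x_d-t}^{-2}.
\]
Since $t^{n-k}e^{-c\e t}\lesssim\e^{k-n}$, part $(i)$ follows from \eqref{laplace}.

$(ii)$ The phase of $J$ has gradient $2\pi(x-t\omega)$, where $\omega=(-\nabla h,1)$. Let $L=2\sup|\omega|$ and suppose $|x|\ge Lx_d$. If $|x|\ge3Lt/4$, then $|x-t\omega|\ge|x|/3$. Otherwise $t-x_d\ge t/4$. In both cases $|x-t\omega|\gtrsim|x|+t$, while the higher derivatives of the phase are $O(t)$. Integration by parts gives $|J(x,t)|\le C_M(1+|x|+t)^{-M-1}$, and \eqref{laplace} gives the bound for $G_0^+$. Finally, $\overline{G_0^-(-x)}$ is the kernel $G_0^+(x)$ associated with $\bar\chi$.
\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$ and $(ii)$}

Replacing $(T,I)$ by $(-T,-I)$ exchanges the signs, so we treat $+$. For $f\in\mathcal S$, the function $\chi(D)R^+(z)f$ is the pointwise limit of $\chi(D)R(z+i\e)f$. By Fatou's lemma we may thus assume $\Im z,\Im w>0$.

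Take a real $\psi\in C_c^\infty(U)$ equal to $1$ on $\supp\chi$, and let $H=T(D)$ and $A=\psi(D)$. Assumption \ref{assB} holds for $\Im z\le1$ by Lemma \ref{kernel} $(i)$, applied to the local pieces of $\psi^2$. It holds for $\Im z\ge1$ because $|T-z|\ge\Im z$. Moreover,
\[
\chi(D)R(z)=\chi(D)K_0(z)\psi(D),
\]
and by Young's inequality the outer factors map $L^r$ to $L^t$ whenever $r\le t$.

$(i)$ The segment from $(1/p,1/q)\in S_k$ to $(\frac{k+1}{2k+1},\frac k{2k+1})$ contains a point $(1/\tilde p,1/\tilde q)\in S_k$ with $1/\tilde p-1/\tilde q=1/(k+1)$. Since $p\le\tilde p$ and $\tilde q\le q$, it suffices to apply Proposition \ref{off} at this point.

$(ii)$ With $\theta=2/p-1$, the hypothesis gives $(k-\delta+1)\theta\ge1$, that is, $\tau\ge\beta_\delta$. Also $0<\beta_\delta\le1$. If $\beta_\delta=1$, then $\theta=\delta=1$ and $\tau=k$, and $k>1$ because $S_{k-1}\ne\emptyset$. Hence Proposition \ref{holder} applies with $\beta=\beta_\delta$.\qed

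\subsection{Weighted estimates, proof of Theorem \ref{main} $(iii)$}

We begin with the unweighted bounds.

\begin{lem}\label{besov}
Let $\chi$ be local and $(Y_1,Y_2)$ admissible. Then $\chi(D)R(\lambda+i\e)$ is bounded from $Y_1$ to $Y_2$, uniformly in $\lambda\in I$ and $0<|\e|\le1$.
\end{lem}

\begin{proof}
The pairs $(L^p,L^q)$ are covered by Theorem \ref{main} $(i)$, and the pairs $(\B,L^q)$ follow from the pairs $(L^{q^*},\B^*)$ by duality. So let $Y_2=\B^*$, and let $Y_1$ be $\B$ or $L^p$ with $p\le p_k$. For $f\in\mathcal S$, put $u=\chi(D)R(\lambda+i\e)f\in\mathcal S$.

Extend $h$ by zero outside $Q'$ and let $W=e^{-2\pi i(D_d-h(D'))}$. This is the unit translation in $x_d$ composed with a unitary operator acting only in $x'$. Hence, with $g=u-Wu$, for every $a\in\R$ we have the flux identity and bound
\begin{equation}\label{flux}
\int_{a\le x_d<a+1}|u|^2=\int_{x_d<a+1}\big(|u|^2-|Wu|^2\big)\le2\int|u||g|.
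\end{equation}
By \eqref{factor}, the function $b=(1-e^{-2\pi i(\xi_d-h)})/(T-\lambda)$ is smooth on $Q$, with uniformly bounded derivatives. We extend it by zero. The equation $(T(D)-\lambda)u=\chi(D)f+i\e u$ gives
\[
g=(b\chi)(D)f+i\e\,b(D)u,\qquad |\e|\,\|u\|_2^2=|\Im\jap{\chi(D)f,u}|.
\]
Thus $\int|u||g|\lesssim\int|u|\varphi$, where $\varphi=|(b\chi)(D)f|+|\chi(D)f|$ satisfies $\|\varphi\|_{Y_1}\lesssim\|f\|_{Y_1}$. A ball of radius $r\ge1$ is covered by $O(r)$ of the slabs in \eqref{flux}, so
\[
\|u\|_{\B^*}^2\lesssim\|u\|_{Y_1^*}\|f\|_{Y_1}.
\]
If $Y_1=\B$, we divide by $\|u\|_{\B^*}$. If $Y_1=L^p$, we use $\|u\|_{p^*}\lesssim\|f\|_p$ from Theorem \ref{main} $(i)$.
\end{proof}

For local $\chi$, $\lambda\in I$ and $0<\e\le1$, define
\[
\G_\chi=\one_{\{x_d<0\}}\,\chi(D)R(\lambda+i\e)+\one_{\{x_d\ge0\}}\,\chi(D)R(\lambda-i\e).
\]
This choice of signs prevents propagation away from the origin.

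\begin{lem}\label{weight}
Let $(Y_1,Y_2)$ be admissible, $N\ge0$, $0<\gamma\le1$ and $\mu=\mu_{N,\gamma}$. Then $\|\mu\G_\chi f\|_{Y_2}\lesssim\|\mu f\|_{Y_1}$.
\end{lem}

\begin{proof}
The kernel of $\G_\chi$ is $G_0^\pm(x-y)$, with a sign for which $\pm x_d\le0$. Let $\ell=L+1$. If $|x|\ge\ell|y|$, then $|x-y|\ge L|y|\ge\pm L(x_d-y_d)$ and $|x-y|\ge|x|/2$. By Lemma \ref{kernel} $(ii)$, the kernel is $O(\jap x^{-M})$ in this region for every $M$.

For $r\ge0$, put $f_r=\one_{\{\ell|y|\ge r\}}f$. Since $\|f-f_r\|_1\lesssim\jap r^d\|f\|_{Y_1}$, we obtain
\[
|\G_\chi(f-f_r)(x)|\lesssim\jap x^{-d}\jap r^{-2N-1}\|f\|_{Y_1}\qquad\text{for }|x|\ge r.
\]
We have $\jap x^{-d}\in Y_2$. Applying Lemma \ref{besov} to $f_r$ therefore gives
\begin{equation}\label{tail}
\|\one_{\{|x|\ge r\}}\G_\chi f\|_{Y_2}\lesssim\|f_r\|_{Y_1}+\jap r^{-2N-1}\|f\|_{Y_1}.
\end{equation}

The weight is a nondecreasing function of $|x|$, with $1\le\mu(x)\le\jap x^{2N}$ and $\mu(\ell x)\le\ell^{2N}\mu(x)$. Let $\nu$ be the positive measure on $[0,\infty)$ with $\nu([0,|x|])=\mu(x)^2$. Then
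\[
\int|f_r(y)|^2\,d\nu(r)=\mu(\ell y)^2|f(y)|^2,\qquad\int\jap r^{-4N-2}\,d\nu(r)\lesssim1.
\]
For any family of functions $g_r$, Minkowski's inequality gives
\[
\Big\|\Big(\int|g_r|^2\,d\nu\Big)^{1/2}\Big\|_Y^2\le\int\|g_r\|_Y^2\,d\nu
\]
when $Y$ is $\B^*$ or $L^q$ with $q\ge2$. It gives the reverse inequality when $Y$ is $\B$ or $L^p$ with $p\le2$. Squaring \eqref{tail} and integrating, we conclude that
\[
\|\mu\G_\chi f\|_{Y_2}^2\le\int\|\one_{\{|x|\ge r\}}\G_\chi f\|_{Y_2}^2\,d\nu\lesssim\int\|f_r\|_{Y_1}^2\,d\nu+\|f\|_{Y_1}^2\lesssim\|\mu f\|_{Y_1}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
By linearity, Lemma \ref{weight} also holds for the pair $(L^p+\B,L^q\cap\B^*)$ when $p\le p_k$ and $q\ge p_k^*$. Put $v=\chi(D)u$ and $f=(T(D)-\lambda)v$. Choose finitely many local functions $\chi_j$ whose sum is $1$ on $\supp\chi$. Since $M_\lambda\cap U$ has measure zero, dominated convergence gives
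\[
\frac{\chi_j\hat f}{T-\lambda\mp i\e}=\frac{T-\lambda}{T-\lambda\mp i\e}\,\chi_j\hat v\longrightarrow\chi_j\hat v\quad\text{in }L^1\quad(\e\downarrow0)
\]
for both signs. Hence $\sum_j\G_{\chi_j}f\to v$ pointwise. Lemma \ref{weight} and Fatou's lemma give $\|\mu v\|_{Y_2}\lesssim\|\mu f\|_{Y_1}$.
\end{proof}

\appendix

\section{Necessity of the restriction in the mixed estimates}\label{app}

We use Knapp's example. Let $X=\R$, $T(\xi)=|\xi|^2$, $I=[1/2,2]$ and $U=\{1/2<|\xi|<2\}$, so that Assumption \ref{assA} holds with $k=(d-1)/2$. Take $\lambda=1$ and $\chi=1$ near $(0,\dots,0,1)$. For fixed $N$ and $\gamma$ the weight is bounded above and below, so we may ignore it.

Take $\phi$ with $\hat\phi\in C_c^\infty(\R^d)$ and $\phi(0)\ne0$. For small $\rho>0$, set
\[
u(x)=e^{2\pi ix_d}\phi(\rho^{1/2}x',\rho x_d).
\]
Then $\chi(D)u=u$ and
\[
f:=(T(D)-1)u=\rho\,e^{2\pi ix_d}\phi_\rho(\rho^{1/2}x',\rho x_d),\qquad\phi_\rho=(|D'|^2+2D_d+\rho D_d^2)\phi.
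\]
The family $\phi_\rho$ is bounded in $\mathcal S$. Using the ball of radius $1/\rho$ for the $\B^*$-norm, and the inequality $\|f\|_\B^2\lesssim\|f\|_2\|\jap xf\|_2$ for the $\B$-norm, we find
\[
\|u\|_{\B^*}\gtrsim\rho^{-k/2},\quad\|u\|_q\gtrsim\rho^{-(k+1)/q},\quad\|f\|_\B\lesssim\rho^{-k/2},\quad\|f\|_p\lesssim\rho^{1-(k+1)/p}.
\]
Let $\rho\to0$. The estimate $\|u\|_{\B^*}\lesssim\|f\|_p$ forces $p\le p_k$, and the estimate $\|u\|_q\lesssim\|f\|_\B$ forces $q\ge p_k^*$. For instance, when $d=3$ the pair $(p,q)=(10/7,5)$ satisfies $(1/p,1/q)\in S_1$, but $p>p_1=4/3$.

\end{document}
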